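\documentclass[1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Db}{\overline{D}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\begin{frontmatter}

\title{A short proof of the explicit theta correspondence for $(Sp(p,q),O^{*}(4))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bao's determination of the Langlands parameters of all theta lifts from $O^{*}(4)$ to $Sp(p,q)$. One Clebsch--Gordan computation in the Fock model decides whether a lift is nonzero and produces a lowest $K$-type of it.
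\end{abstract}

\end{frontmatter}

\section{Introduction}

Theta lifting is a principal source of singular representations of classical groups \cite{Li89}. To recognize these representations, locally or as components of automorphic forms, one needs their Langlands parameters.

Let $G=Sp(p,q)$ and $G'=O^{*}(4)$, with maximal compact subgroups $K=Sp(p)\times Sp(q)$ and $K'=U(2)$. We write $\mathcal R(H)$ for the set of classes of irreducible Harish-Chandra modules of $H$. Let $\F_{p,q}$ be the Fock model of the oscillator representation for $(G,G')$, with the conventions of \cite{LPTZ,Bao}. For $\pi'\in\mathcal R(G')$, the largest $\pi'$-isotypic quotient of $\F_{p,q}$ has the form $\Theta_{p,q}(\pi')\otimes\pi'$. By Howe's theorem \cite{Howe89}, if $\Theta_{p,q}(\pi')$ is nonzero, it has finite length and a unique irreducible quotient $\theta_{p,q}(\pi')$. Otherwise we put $\theta_{p,q}(\pi')=0$.

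Parameters of theta lifts were computed for many pairs of type I in \cite{Moeglin,AB,Paul98,Paul05,Fan}. Li, Paul, Tan and Zhu \cite{LPTZ} treated $(Sp(p,q),O^{*}(2n))$ for $p+q\le n$ and in some further cases. For $O^{*}(4)$, Paul and Tan \cite{PT} studied the lifts of characters, and Li, Tan and Zhu \cite{LTZ} located the lifts in degenerate principal series. Bao \cite{Bao} then found the parameters of all lifts. His strategy, which he attributes to Howe and Li and which also appears in \cite{Fan}, is to identify a lift by its infinitesimal character and lowest $K$-types. We keep this strategy, but reach both occurrence and the parameters by a more direct route.

In \S2 we recall the Langlands classification and prove a uniqueness lemma. We write a parameter for $G$ as a product of \emph{letters} $c^{\pm}$ and \emph{pairs} $[s,t]$. A letter $c^{+}$ or $c^{-}$ is an entry of the Harish-Chandra parameter on the $Sp(p)$ or the $Sp(q)$ side. A pair is a factor $GL(1,\mathbb H)$ with $(\mu,\nu)=(s-t,s+t)$. Put $C_e=e^{+}\cdots2^{+}1^{+}$ for $e\ge0$, put $C_{-1}=1^{-}$, and put
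\[
\langle s,t\rangle=
\begin{cases}
(-t)^{-}s^{+}&\text{if $s,t\in\Z$ and $s+t\le0$,}\\
[s,t]&\text{otherwise.}
\end{cases}
\]
The set $\mathcal R(G')$ consists of the irreducible principal series $P_{\lambda_1,\lambda_2}$, the lowest and highest weight (limits of) discrete series $D_{\lambda_1,\lambda_2}$ and $\Db_{\lambda_1,\lambda_2}$, and the finite dimensional representations $F_{\lambda_1,\lambda_2}$. The subscripts give the infinitesimal character and are often omitted. The representations $P$ and $F$ are self-dual, and $D_{\lambda_1,\lambda_2}^{\vee}=\Db_{-\lambda_2,-\lambda_1}$.

In \S3 we study the Fock model, beginning with a known symmetry \cite[Lemma 3.32]{LPTZ}.

\begin{main}\label{A}
The lift $\theta_{q,p}(\pi'^{\vee})$ is nonzero exactly when $\theta_{p,q}(\pi')$ is. Their parameters differ by reversing the signs of all letters.
\end{main}

We may therefore assume that $p\ge q$, and that $\pi'$ is not of type $D$ when $p=q$. In \S4 we pass from $(p,q)$ to $(p+1,q+1)$. In \S5 we prove the next two theorems, which together with Theorem \ref{A} determine every lift.

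\begin{main}\label{B}
The nonzero lifts $\theta_{p,0}(\pi')$ are the trivial representation $\theta_{0,0}(F_{1,0})$, the lifts $\theta_{1,0}(D_{\lambda_1,0})=\pi(\lambda_1^{+})$, and
\[
\theta_{p,0}(D_{\lambda_1,\lambda_2})=\pi(\lambda_1^{+}\lambda_2^{+}C_{p-2})\qquad(p\ge2,\ \lambda_2\ge p-1).
\]
\end{main}

\begin{main}\label{C}
Let $p\ge q\ge1$ and $d=p-q$. If $d=0$, assume that $\pi'$ is not of type $D$. Define $\Pi$ and $q_0$ by the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
\text{Case}&\pi'&\Pi&q_0\\ \hline
1&P;\ \ F\text{ or }\Db\text{ with }\lambda_1>d;&\langle\lambda_1,\lambda_2\rangle\,C_d&1\\
 &D\text{ with }\lambda_1\le d&&\\
2&F\text{ or }\Db\text{ with }\lambda_1\le d&\langle d+1,\lambda_2\rangle\langle d+2,\lambda_1\rangle\,C_d&2\\
3&D\text{ with }\lambda_2<d<\lambda_1&\lambda_1^{+}\langle d,\lambda_2\rangle\,C_{d-1}&1\\
4&D\text{ with }d\le\lambda_2&\lambda_1^{+}\lambda_2^{+}C_{d-2}&\max(2-d,0)
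\end{array}
\]
Then $\theta_{p,q}(\pi')\ne0$ if and only if $q\ge q_0$, and in that case
\[
\theta_{p,q}(\pi')=\pi(\Pi_q),\qquad \Pi_q=\Pi\cdot\prod_{j=q_0}^{q-1}[d+2j,\,d+2j-1].
\]
\end{main}

These statements are equivalent to the lists in \cite{Bao}; see \S5.3. The main step is Theorem \ref{lkt}, which gives occurrence and a lowest $K$-type by one formula for all $\pi'$. It replaces the following ingredients of \cite{Bao}: nonvanishing in the stable range, the conservation relations, Li's lifts of discrete series, the correspondence for $p+q\le2$, the Speh--Vogan irreducibility theorem, the $K$-type refinement of the induction principle, and the comparison of norm and degree in general standard modules. Lemma \ref{unique} replaces the enumeration of representations of $Sp(p,1)$, $Sp(p,2)$ and $Sp(2,2)$ in the appendix of \cite{Bao}.

We quote only general results, each stated below: the Langlands--Vogan classification, duality for compact pairs, Howe's theorem on types of minimal degree, the correspondence of infinitesimal characters, and the basic form of Kudla's induction principle. The see-saw count in Proposition \ref{types} is a known device, going back to Howe \cite{Howe83}; its stable range form is \cite[Proposition 2.1]{LM}. Our use of it rests on the remark that for $O^{*}(4)$ it is valid as soon as $p,q\ge1$. The argument in \S4 is the usual one, as in \cite{LPTZ,Paul05,Fan,Bao}.

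\section{Langlands Parameters and Lowest $K$-types}

\subsection{Parameters for $Sp(p,q)$}

A \emph{word} is a sequence of letters $c_1^{\epsilon_1}\cdots c_k^{\epsilon_k}$, with integers $c_1\ge\dots\ge c_k\ge1$ and signs $\epsilon_i=\pm$, such that $\epsilon_i\ne\epsilon_{i+1}$ whenever $c_i=c_{i+1}$. Words index the limits of discrete series $\pi(\lambda,\Psi)$ of the groups $Sp(p',q')$. The two halves of $\lambda$ list the values of the positive and of the negative letters. The positive system $\Psi$ makes dominant the weight obtained by replacing each $c_i$ by $k+1-i$.

A \emph{pair} is a symbol $[s,t]$ with $s,t\in\mathbb C$ and $\mu=s-t\in\Z_{\ge1}$, where $\mu$ must be odd if $\nu=s+t$ is zero. We identify $[s,t]$ with $[-t,-s]$. It stands for the representation $\tau(\mu,\pm\nu)$ of $GL(1,\mathbb H)$. Here $\tau(\mu,\nu)$ is the $\mu$-dimensional irreducible representation of $Sp(1)$, twisted by $g\mapsto|g|^{\nu}$.

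A \emph{parameter} $\Pi$ for $Sp(p,q)$ is a word with $p-r$ positive and $q-r$ negative letters, together with a multiset of $r$ pairs. In a product such as those of Theorem \ref{C}, the letters are to be sorted into a word. When a value occurs once with each sign, these two letters keep their written order.

Normalized induction from $Sp(p-r,q-r)\times GL(1,\mathbb H)^r$ gives a standard module $X(\Pi)$. Its composition factors do not depend on the order of the pairs or on the signs of the $\nu$'s. Its infinitesimal character, up to order and signs, is the list of all values of letters and all entries of pairs.

\subsection{Lowest $K$-types and a Uniqueness Lemma}

We write $K$-types as highest weights $(a;b)$ and suppress trailing zeros. A $K$-type of a module is \emph{lowest} if it minimizes
\[
\|(a;b)\|=\sum_{i=1}^{p}(a_i+2p+2-2i)^2+\sum_{j=1}^{q}(b_j+2q+2-2j)^2 .
\]
Let $\gamma(\Pi)$ be the dominant weight obtained from $\lambda$ by inserting $\mu/2$ in both halves, once for each pair. The following is Vogan's form of the classification \cite[\S5.3 and Chapter 6]{V81}, \cite{V84}, made explicit for $Sp(p,q)$ in \cite[\S2]{LPTZ}.

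\begin{thm}\label{vogan}
The lowest $K$-types of $X(\Pi)$ have multiplicity one and lie in a single constituent $\pi(\Pi)$. The map $\Pi\mapsto\pi(\Pi)$ is a bijection onto $\mathcal R(G)$. Any one lowest $K$-type of $\pi(\Pi)$ determines $\gamma(\Pi)$. The lowest $K$-types $(a;b)$ have the following coordinates, placed in the order of the corresponding entries of $\gamma(\Pi)$.
\begin{enumerate}
\item[(L1)] The letter $c_i^{\epsilon_i}$ contributes $c_i-1-\epsilon_i\sum_{j>i}\epsilon_j$, to $a$ if $\epsilon_i=+$ and to $b$ if $\epsilon_i=-$.
\item[(L2)] A pair contributes $\frac{\mu-1}{2}-h$ to $a$ and $\frac{\mu-1}{2}+h$ to $b$, where
\[
h=\sum_{c_j<\mu/2}\epsilon_j+\frac12\sum_{c_j=\mu/2}\epsilon_j .
\]
If these contributions are not integers, one is rounded up and the other down, in the same way for all pairs with this $\mu$. If there are letters of value $\mu/2$, the side of the first such letter is rounded up. If there are none, both roundings occur.
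\end{enumerate}
\end{thm}

The formula of \cite[\S2.3]{LPTZ} amounts to attaching $\alpha-\frac12\mp h$, suitably rounded, to each entry $\alpha$ of $\gamma(\Pi)$. There $h$ is the signed count of the entries below $\alpha$, with entries equal to $\alpha$ given weight $\frac12$. The two entries of a pair cancel in this count, which gives (L2). Since equal letters alternate in sign, it also gives (L1), which is the familiar $\lambda+\rho_n-\rho_c$.

Two consequences will be used repeatedly. Suppose that the word ends in $C_e$. Then the letters of $C_e$ contribute zeros. Moreover:
\begin{enumerate}
\item[(L3)] If $\mu\le2e+1$ and all letters before $C_e$ have value greater than $\mu/2$, then $h=\frac{\mu-1}{2}$. Such a pair contributes $0$ to $a$ and $\mu-1$ to $b$.
\end{enumerate}

Let $\Pi^{\flat}$ be obtained from $\Pi$ by replacing two letters $c^{+},c^{-}$ by the symbol $[c,-c]$ as often as possible. In $\Pi^{\flat}$ we count these symbols as pairs, with $\mu=2c$.

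\begin{lem}\label{unique}
Suppose that $\Pi^{\flat}$ has at most one pair, or that its pairs are $[e,u]$ and $[e+1,v]$ for integers $-e\le u<v<e$. If $\pi(\Sigma)$ and $\pi(\Pi)$ have the same infinitesimal character and share a lowest $K$-type, then $\Sigma=\Pi$.
\end{lem}

\begin{proof}
Theorem \ref{vogan} gives $\gamma(\Sigma)=\gamma(\Pi)$. If $\alpha$ occurs $M$ and $N$ times in the two halves of this weight, then $\Sigma^{\flat}$ and $\Pi^{\flat}$ each have $\min(M,N)$ pairs with $\mu=2\alpha$, and $|M-N|$ letters of value $\alpha$ with the sign of $M-N$. So they have the same letters and the same $\mu$'s. By the infinitesimal character, the entries of their pairs agree up to order and signs.

If there is just one pair, then $\mu^2+\nu^2=2(s^2+t^2)$ determines it.

If there are two, their $\mu$'s satisfy $2\le e+1-v\le e-u\le2e$. The entries $\pm e$ and $\pm(e+1)$ cannot form a pair of $\Sigma^{\flat}$, since it would have $\mu=1$ or $2e+1$. Hence the pairs of $\Sigma^{\flat}$ can be written $[e,u']$ and $[e+1,v']$, with $u'^2+v'^2=u^2+v^2$. The sum of the $\mu$'s gives $u'+v'=u+v$, so $\{u',v'\}=\{u,v\}$. The choice $v'=u$ would give $\mu=e+1-u$, which is too large. Thus $(u',v')=(u,v)$.

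In all cases $\Sigma^{\flat}=\Pi^{\flat}$. The symbols $[c,-c]$ with $c\in\Z$ are not allowed in a parameter, so $\Sigma$ and $\Pi$ have the same pairs and the same letters. Their words could differ only at a value occurring equally often with both signs. By (L1) the two possible orders give different coordinates there, so the common lowest $K$-type excludes this.
\end{proof}

\subsection{Representations of $O^{*}(4)$}

Since $G'\cong(SU(2)\times SL(2,\mathbb R))/\{\pm1\}$, an irreducible module is the tensor product of a representation of $SU(2)$ of dimension $\lambda_1-\lambda_2$ and an irreducible $SL(2,\mathbb R)$-module with infinitesimal character $\lambda_1+\lambda_2$. Put $m=\lambda_1-\lambda_2-1\in\Z_{\ge0}$. The $U(2)$-types of $\pi'$ are $(\frac{w+m}{2},\frac{w-m}{2})$, where $w$ runs over the set $W\subseteq m+2\Z$ of $SL(2,\mathbb R)$-weights. The classification for $SL(2,\mathbb R)$ gives the list
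\[
\begin{array}{c|l|l}
\pi'&\text{conditions}&W\\ \hline
P&\lambda_i\notin\Z,\ \operatorname{Re}(\lambda_1+\lambda_2)\ge0&\text{all }w\\
D&\lambda_i\in\Z,\ \lambda_1+\lambda_2\ge0&w\ge\lambda_1+\lambda_2+1=2\lambda_1-m\\
\Db&\lambda_i\in\Z,\ \lambda_1+\lambda_2\le0&w\le\lambda_1+\lambda_2-1=2(\lambda_1-1)-m\\
F&\lambda_i\in\Z,\ \lambda_1+\lambda_2\ge1&|w|\le\lambda_1+\lambda_2-1
\end{array}
\]
In each case $W$ is an interval in $m+2\Z$.

\section{Theta Lifts in the Fock Model}

\begin{proof}[Proof of Theorem \ref{A}]
Negating both the Hermitian form on $\mathbb H^{p+q}$ and the skew-Hermitian form $\sum v_i\mathbf i\,\overline{v_i'}$ on $\mathbb H^2$ leaves the symplectic form on their tensor product unchanged. The first form acquires signature $(q,p)$. The second is carried back to itself by right multiplication by $\mathbf j$. So $\F_{q,p}$ is $\F_{p,q}$ twisted by the obvious isomorphism $Sp(q,p)\cong Sp(p,q)$ and by conjugation by $\mathbf j$ on $G'$. The isomorphism reverses the signs of the letters. The conjugation acts on $U(2)$ as complex conjugation. It therefore preserves $m$ and the Casimir eigenvalue of $\mathfrak{sl}_2$ and negates $W$, so it carries $\pi'$ to $\pi'^{\vee}$.
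\end{proof}

We now state three standard results. Write $d=p-q$ and $x_{+}=\max(x,0)$. Let $V_a$ denote the representation of $Sp(p)$ with highest weight $a$. We say that $(a_1,a_2;b_1,b_2)$ \emph{exists} if it is a $K$-type. For $p,q\ge1$ this means that $a_2=0$ if $p=1$, and $b_2=0$ if $q=1$.

\begin{thm}[{\cite[\S3]{Howe89}, \cite[Lemma 3.4]{LPTZ}}]\label{compact}
For $p\ge1$,
\[
\F_{p,0}=\bigoplus_{a}V_a\otimes D_{a_1+p,\,a_2+p-1},
\]
summed over the highest weights $a$ of $Sp(p)$ with $a_i=0$ for $i>2$. Here $a_2=0$ if $p=1$. The decomposition of $\F_{0,q}$ is the same, with $q$ for $p$ and with contragredient modules of $G'$. As a module for $K$ and $(\mathfrak g',K')$, we have $\F_{p,q}=\F_{p,0}\otimes\F_{0,q}$.
\end{thm}

\begin{thm}[{\cite[Lemmas 3.3, 4.1]{Howe89}, \cite[Lemma 3.4]{LPTZ}}]\label{howe}
Let $p,q\ge1$ and $\theta_{p,q}(\pi')\ne0$. Suppose that $(x+d,y+d)$ has the least degree $|x|+|y|$ among the $U(2)$-types of $\pi'$. Then $\theta_{p,q}(\pi')$ contains the $K$-type $(x_{+},y_{+};(-y)_{+},(-x)_{+})$.
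\end{thm}

\begin{thm}[{\cite[Theorem 1.19]{Prz}}]\label{inf}
If $p+q\ge2$ and $\theta_{p,q}(\pi')\ne0$, its infinitesimal character is $(\lambda_1,\lambda_2,p+q-2,\dots,2,1)$.
\end{thm}

For the rest of this section let $p\ge q\ge1$. Put $x=\frac{w+m}{2}-d$ and $y=\frac{w-m}{2}-d$, and define
\[
\sigma_w=(x_{+},y_{+};(-y)_{+},(-x)_{+})=
\begin{cases}
(0,0;-y,-x)&\text{if }w\le2d-m,\\
(x,0;-y,0)&\text{if }2d-m\le w\le2d+m,\\
(x,y;0,0)&\text{if }w\ge2d+m.
\end{cases}
\]

\begin{prop}\label{types}
Every $K$-type of $\Theta_{p,q}(\pi')$ is coordinatewise at least $\sigma_w$ for some $w\in W$. Conversely, if $w\in W$ and $\sigma_w$ exists, then $\sigma_w$ occurs in $\Theta_{p,q}(\pi')$.
\end{prop}

\begin{proof}
By Theorem \ref{compact}, the $K$-types of $\F_{p,q}$ have the form $(a_1,a_2;b_1,b_2)$. The multiplicity space of such a type is $M_{+}\otimes M_{-}$, where $M_{+}$ is of type $D$ and $M_{-}$ is of type $\Db$, with extreme $U(2)$-types
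\[
U_{+}=(a_1+p,a_2+p),\qquad U_{-}=(-b_2-q,-b_1-q).
\]
Thus $(a;b)$ occurs in $\Theta_{p,q}(\pi')$ if and only if $\Hom_{\mathfrak g',K'}(M_{+}\otimes M_{-},\pi')\ne0$.

We have $\mathfrak g'=\mathfrak k'\oplus\mathbb CE_{+}\oplus\mathbb CE_{-}$, where $E_{\pm}$ are the raising and lowering operators of $\mathfrak{sl}_2$. The module $M_{\pm}$ is free over $\mathbb C[E_{\pm}]$ on $U_{\pm}$, and $E_{\mp}U_{\pm}=0$. For $u_{\pm}\in U_{\pm}$ it follows that
\[
E_{+}^{i}E_{-}^{j}(u_{+}\otimes u_{-})=E_{+}^{i}u_{+}\otimes E_{-}^{j}u_{-}+(\text{terms of total degree less than }i+j).
\]
By the Poincar\'e--Birkhoff--Witt theorem, $M_{+}\otimes M_{-}\cong U(\mathfrak g')\otimes_{U(\mathfrak k')}(U_{+}\otimes U_{-})$. So $(a;b)$ occurs if and only if $U_{+}\otimes U_{-}$ and $\pi'$ have a $U(2)$-type in common.

By the Clebsch--Gordan rule, the types of $U_{+}\otimes U_{-}$ are the $(x+d,y+d)$ with
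\[
(x,y)=(a_1-b_2-k,\ a_2-b_1+k),\qquad0\le k\le\min(a_1-a_2,\,b_1-b_2).
\]
These satisfy $-b_2\le x\le a_1$ and $-b_1\le y\le a_2$, which is the first assertion. For the second, take $(a;b)=\sigma_w$ and $k=0$.
\end{proof}

\begin{thm}\label{lkt}
Let $w_0$ be an element of $W$ nearest to $w^{*}=\max(2d-m,0)$. Then $\theta_{p,q}(\pi')\ne0$ if and only if $\sigma_{w_0}$ exists. In that case $\sigma_{w_0}$ is a lowest $K$-type of $\theta_{p,q}(\pi')$.
\end{thm}

\begin{proof}
The point $w^{*}$ is the point of $J=[2d-m,2d+m]$ nearest to $0$. Regard $w$ as a real variable. The conditions for $\sigma_w$ to exist, namely $y\le0$ if $p=1$ and $x\ge0$ if $q=1$, define an interval containing $J$. Outside $J$, the nonzero coordinates of $\sigma_w$ grow as $w$ moves away from $J$. On $J$,
\[
\|\sigma_w\|=\text{const}+(x+2p)^2+(2q-y)^2=\text{const}'+\tfrac12w^2 .
\]
Hence $\|\sigma_w\|$ is nondecreasing as $w$ moves away from $w^{*}$ in either direction. The same is true of the degree $|x|+|y|=\max(m,|w-2d|)$.

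Since $W$ is an interval in $m+2\Z$, the point $w_0$ lies between $w^{*}$ and every $w\in W$, with one exception. The exception is that $w^{*}=0$ and $\pm1\in W$. Then $m$ is odd, $w_0=\pm1$, and both $1$ and $-1$ lie in $J$ and give the same norm and degree. So in all cases $w_0$ minimizes the degree on $W$. Moreover, if $\sigma_w$ exists for some $w\in W$, then $\sigma_{w_0}$ exists and $\|\sigma_{w_0}\|\le\|\sigma_w\|$.

Proposition \ref{types} now shows that $\Theta_{p,q}(\pi')\ne0$ exactly when $\sigma_{w_0}$ exists, and that none of its $K$-types has smaller norm. By Theorem \ref{howe}, $\sigma_{w_0}$ occurs in the quotient $\theta_{p,q}(\pi')$.
\end{proof}

\section{The Induction Principle}

We need only the simplest case of Kudla's principle \cite{Kudla}, in which nothing is induced on the side of $G'$.

\begin{thm}[{\cite[Theorem 4.20]{LPTZ}}]\label{kudla}
If $\pi=\theta_{p,q}(\pi')\ne0$, there is a nonzero homomorphism of Harish-Chandra modules
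\[
\F_{p+1,q+1}\longrightarrow\Ind_{Q}^{Sp(p+1,q+1)}\bigl(\pi\otimes\tau(1,1-2p-2q)\bigr)\otimes\pi',
\]
where $Q$ is a parabolic subgroup with Levi factor $Sp(p,q)\times GL(1,\mathbb H)$.
\end{thm}

\begin{prop}\label{up}
If $p\ge q\ge1$ and $\theta_{p,q}(\pi')=\pi(\Sigma)$, then $\theta_{p+1,q+1}(\pi')=\pi(\Sigma')$, where $\Sigma'=\Sigma\cdot[p+q,p+q-1]$.
\end{prop}

\begin{proof}
By Theorem \ref{kudla} and induction in stages, $\theta_{p+1,q+1}(\pi')$ is a constituent of $X(\Sigma')$. The weight $\sigma_{w_0}$ depends only on $\pi'$ and $d$. By Theorem \ref{lkt} it is a lowest $K$-type of $\pi(\Sigma)$, and it occurs in $\theta_{p+1,q+1}(\pi')$. The new pair has $\mu=1$ and $h=0$, so it only appends a zero on each side. Hence $\sigma_{w_0}$ is a lowest $K$-type of $X(\Sigma')$, and the only constituent containing it is $\pi(\Sigma')$.
\end{proof}

\section{The Explicit Correspondence for $(Sp(p,q),O^{*}(4))$}

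\subsection{Lifts to $Sp(p,0)$}

\begin{proof}[Proof of Theorem \ref{B}]
The module $\F_{0,0}$ is the trivial representation $F_{1,0}$. For $p\ge1$ the statement is Theorem \ref{compact}, because $V_a$ has Harish-Chandra parameter $a+(p,\dots,1)$.
\end{proof}

\subsection{Lifts to $Sp(p,q)$ for $q\ge1$}

\begin{proof}[Proof of Theorem \ref{C}]
We first compute $\sigma=\sigma_{w_0}$ and check that it is a lowest $K$-type of $\pi(\Pi)$. At the top weight of $F$ or $\Db$ we have $(x,y)=(\lambda_1-1-d,\lambda_2-d)$. At the bottom weight of $D$ we have $(x,y)=(\lambda_1-d,\lambda_2+1-d)$.

\medskip\noindent\emph{Case 1.}
If $\pi'=\Db$, all weights are negative. So $w_0$ is the top weight and $\sigma=(\lambda_1-1-d;\,d-\lambda_2)$. Rule (L1) gives the same for the word $(-\lambda_2)^{-}\lambda_1^{+}C_d$.

For $P$, $F$ and $D$, the table of \S2.3 shows that $w^{*}$ lies in the convex hull of $W$. Hence $w_0=w^{*}$, or $w_0=\pm1$ when $m$ is odd and greater than $2d$. Thus
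\[
\sigma=(\tfrac m2-h;\ \tfrac m2+h),\qquad h=\min(\tfrac m2,d),
\]
rounded in either of the two ways if necessary. This is exactly (L2) for $[\lambda_1,\lambda_2]C_d$. The bracket fails to be a pair only for $D$ with $\lambda_2=-\lambda_1$. Then the word is $d^{+}\cdots\lambda_1^{+}\lambda_1^{-}C_{\lambda_1}$, and (L1) gives $(0;2\lambda_1-1)=(0;m)=\sigma$.

\medskip\noindent\emph{Case 2.}
All weights are less than $2d-m$. So $w_0$ is the top weight and
\[
\sigma=(0,0;\,d-\lambda_2,\,d+1-\lambda_1).
\]
If $\lambda_2>-d-1$, both brackets are pairs with $\mu\le2d+1$, and (L3) gives $\sigma$. If $\lambda_1<-d-1$, the word is $(-\lambda_2)^{-}(-\lambda_1)^{-}C_{d+2}$, and (L1) gives $\sigma$.

Otherwise $\lambda_2\le-d-1\le\lambda_1$. The word is $(-\lambda_2)^{-}C_{d+1}$, and its first letter contributes $d-\lambda_2$. The pair has $\mu=d+2-\lambda_1\le\min(2d+3,-2\lambda_2)$, and we need it to contribute $0$ and $\mu-1$. This follows from (L3) unless $\mu=-2\lambda_2$. In that event $\mu=2d+2$ and $h=d$, and (L2) rounds $\frac12$ and $\mu-\frac32$ to $0$ and $\mu-1$.

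\medskip\noindent\emph{Case 3.}
Here $d\ge1$, and all weights exceed $w^{*}$. So $w_0$ is the bottom weight and $\sigma=(\lambda_1-d;\,d-1-\lambda_2)$. If $\lambda_2>-d$, the word is $\lambda_1^{+}C_{d-1}$ and the pair has $\mu=d-\lambda_2\le2d-1$; then (L1) and (L3) give $\sigma$. Otherwise the word is $\lambda_1^{+}(-\lambda_2)^{-}C_d$, and (L1) gives $\sigma$.

\medskip\noindent\emph{Case 4.}
Again $d\ge1$ and $w_0$ is the bottom weight. Now $\sigma=(\lambda_1-d,\lambda_2+1-d;\,0)$. This is (L1) for $\lambda_1^{+}\lambda_2^{+}C_{d-2}$, since the signs of $C_{d-2}$ add up to $d-2$.

\medskip
In Case 2 the weight $\sigma$ exists if and only if $q\ge2$. In the other cases it exists for all $q\ge1$; note that $p\ge2$ in Case 4. Theorem \ref{lkt} gives the criterion for occurrence.

By Proposition \ref{up}, it remains to identify the lift when $q=\max(q_0,1)$. Pairs with $\mu=1$ contribute only zeros, so $\sigma$ is a lowest $K$-type of both $\pi(\Pi_q)$ and $\theta_{p,q}(\pi')$. Up to signs, the entries of $\Pi_q$ are $\lambda_1,\lambda_2,p+q-2,\dots,1$. By Theorem \ref{inf} the two representations have the same infinitesimal character.

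Lemma \ref{unique} now applies. If $q=1$, then $\Pi_q^{\flat}$ has at most one pair. If $q=2$, we are in Case 2. When $\lambda_2<-d-1$, the letter $(-\lambda_2)^{-}$ is larger than every positive letter and survives in $\Pi^{\flat}$, so there is again at most one pair. When $\lambda_2\ge-d-1$, the pairs of $\Pi^{\flat}$ are $[d+1,\lambda_2]$ and $[d+2,\lambda_1]$, and we take $e=d+1$. Hence $\theta_{p,q}(\pi')=\pi(\Pi_q)$.
\end{proof}

\begin{rmk}
For larger $q$ the two invariants no longer suffice, which is why \S4 is needed. The lift $\theta_{3,3}(F_{2,-1})$ has parameter $[2,-1][2,1][4,3]$. The different parameter $[4,1][2,1][3,2]$ has the same lowest $K$-type and infinitesimal character.
\end{rmk}

\subsection{Comparison with Bao's Lists}

Expanding the brackets turns our formulas into Theorems D--J in the introduction of \cite{Bao}:
\[
\begin{array}{l|l}
\text{here}&\text{in \cite{Bao}}\\ \hline
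\text{Theorem \ref{B}}&\text{G(1), H}\\
\text{Case 1}&\text{D, E(1), F(4), G(2), G(4), I(1), I(2)}\\
\text{Case 2}&\text{E(2), F(1)--(3), G(3)}\\
\text{Case 3}&\text{I(3) for $p\ge2$, I(4), I(5)}\\
\text{Case 4}&\text{I(6), I(7)}\\
\text{Theorem \ref{A} and Cases 1, 2 with $d=0$}&\text{I(3) for $p=1$, I(8), J}
\end{array}
\]
For instance, for $\lambda\ge2$ Case 2 gives $\theta_{2,2}(\Db_{-1,-\lambda})=\pi(\lambda^{-}1^{+}[2,-1])$. So $\theta_{2,2}(D_{\lambda,1})$ has Harish-Chandra parameter $(\lambda;1)$ and $(\mu,\nu)=(3,1)$, which is J(2).

The occurrence sets of \cite{Bao} are given by Theorems \ref{A} and \ref{B} and the column $q_0$. The going-up formula of \cite{Bao} is stated there for all $O^{*}(2n)$, but only the case of $O^{*}(4)$ enters this classification. That case is Proposition \ref{up} when $q\ge1$, and for $q=0$ it follows by comparing Theorems \ref{B} and \ref{C}.

\end{document}
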